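\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\diam}{\mathrm{diam}}

\title{Counting crossings in lamplighter-like groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short and elementary proof of the Embedding Theorem of Genevois and Tessera: when a space with the thick bigon property embeds coarsely in a finitely generated halo product with locally finite lamps, its image stays in a pseudo-leaf. The argument consists in counting, with signs, how many times a path switches a given lamp inside a given bounded set. It needs no auxiliary complex and no algebraic topology.
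\end{abstract}

\tableofcontents

\section{Introduction}

\noindent
Given two groups $E$ and $H$, an element of the \emph{wreath product}
$$E \wr H := \left( \bigoplus_H E \right) \rtimes H$$
can be pictured as a finitely supported colouring of $H$ together with an arrow pointing to some element of $H$. For $E$ finite, these \emph{lamplighter groups} were classified up to quasi-isometry by Eskin, Fisher, and Whyte when $H=\mathbb{Z}$ \cite{EFW}, and by Genevois and Tessera when $H$ is one-ended and finitely presented \cite{GT21}. The latter authors then isolated in \cite{GT24} a much larger class of groups to which their methods apply.

\begin{definition}[\cite{GT24}]\label{def:Halo}
A \emph{halo of groups} $\mathscr{L}$ over a group $H$ consists of a group $L(H)$ and of subgroups $L(S) \leq L(H)$, indexed by the subsets $S \subset H$, such that:
\begin{itemize}
	\item $L(S) \leq L(T)$ whenever $S \subset T$;
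	\item $L(\emptyset)$ is trivial, and the $L(S)$ with $S$ finite generate $L(H)$;
	\item $L(S) \cap L(T)= L(S \cap T)$ for all $S,T \subset H$.
\end{itemize}
A \emph{halo product} is a semidirect product $\mathscr{L}H = L(H) \rtimes H$ in which $hL(S)h^{-1}=L(hS)$ for all $h \in H$ and $S \subset H$.
\end{definition}

\noindent
For instance, $L(S)= \bigoplus_S E$ gives back $E \wr H$, and $L(S)= \mathrm{FSym}(S)$ gives the lampshuffler group $\mathrm{FSym}(H) \rtimes H$.

\paragraph{The Embedding Theorem.} The cosets $cH$ in $\mathscr{L}H$ are called \emph{leaves}. A \emph{pseudo-leaf} is a subset of the form
$$\left\{ ch \mid h \in H, \ c \in c_0 L \left( \{h_0,h\}^{+R} \right) \right\},$$
where $c_0 \in L(H)$, $h_0 \in H$, $R \geq 0$, and where $S^{+R}$ stands for the $R$-neighbourhood of $S$. Our purpose is to give a simple proof of the main result of \cite{GT24}.

\begin{thm}[{\cite[Theorems~1.2 and~4.2]{GT24}}]\label{thm:Intro}
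Consider a finitely generated halo product $\mathscr{L}H$ such that $L(H)$ is locally finite, and a coarse embedding $\rho : Z \to \mathscr{L}H$ of a geodesic metric space with the thick bigon property. Then $\rho(Z)$ is contained in a pseudo-leaf. Its basepoint $c_0h_0$ can be any point of $\rho(Z)$, and its constant $R$ is controlled by $\mathscr{L}H$, $Z$, and the parameters of $\rho$.
\end{thm}

\noindent
The thick bigon property is recalled in Section~\ref{section:TBP}. One-ended finitely presented groups are the basic examples.

\medskip \noindent
The first theorem of this kind, for lamplighters and coarsely simply connected $Z$, was obtained in \cite{GT21} by means of quasi-median geometry. That approach has been adapted to infinite lamp groups \cite{BGT} and to permutational wreath products \cite[Section~3.3]{Dum}. Genevois' lecture notes \cite{Gen} contain a partly new treatment of lamplighter graphs from the viewpoint of coarse topology and coarse local separation. For arbitrary halo products, the proof in \cite{GT24} builds a cube complex, shows that it is simply connected and that its truncations are quasi-isometric to $\mathscr{L}H$, transfers the thick bigon property to the image of $Z$ in one of these truncations, and finally studies homotopy classes of paths in the nerve of a covering.

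\paragraph{About the proof of the Embedding Theorem.} We replace all these steps with one count, performed in $Z$ itself. Think of a path in $\mathbb{Z}/2\mathbb{Z} \wr H$ along which the lamp at $p$ starts off and ends on. The lamp can be switched only when the arrow is close to $p$. Sort such positions into bounded \emph{blocks}, according to the colouring away from $p$. In each block, count the number of times the lamp is turned on minus the number of times it is turned off. A small modification of the path changes none of these integers, and their sum is $1$. So one of them is non-zero, and no deformation of the path avoids the corresponding block. By the thick bigon property, this block, and hence $p$, must be close to an endpoint. The only topological input is an identity between three nearby points, namely~\eqref{eq:Cocycle} below.

\medskip \noindent
The plan of opposing an unavoidable block to the thick bigon property is taken from \cite{GT24}, and so is the distinction between moves made near $p$ and moves made far from $p$; see \cite[Lemma~4.11]{GT24}. Counting crossings is also a classical device. Our Lemma~\ref{lem:Crossing} is a relative of the results of Babson and Benjamini \cite{BB} and of Tim\'ar \cite{Tim07, Tim13} on minimal cutsets in graphs whose cycle space is generated by short cycles, and in particular of the parity argument in \cite[Lemma~1]{Tim13}. What we add is that such a count is enough to prove Theorem~\ref{thm:Intro} in full. None of the results just quoted is used in the proof.

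\paragraph{Organisation of the article.} Sections~\ref{section:Halo} and~\ref{section:TBP} fix the terminology. The whole proof of Theorem~\ref{thm:Intro} is contained in Sections~\ref{section:Crossing} and~\ref{section:Proof}. The rest is complementary: Section~\ref{section:Full} shortens the passage from pseudo-leaves to leaves for full halos, and Section~\ref{section:Conclusion} explains why the argument also applies to one-ended groups of type $FP_2$.

\section{Halos of groups}\label{section:Halo}

\noindent
Let $\mathscr{L}H$ be a halo product. By the first two items of Definition~\ref{def:Halo}, every $c \in L(H)$ belongs to $L(S)$ for some finite $S$. By the third one, there is a smallest such set, called the \emph{support} of $c$, and $c \in L(S)$ if and only if $\supp(c) \subset S$. In particular,
$$p \notin \supp(c) \quad \Longleftrightarrow \quad c \in L(H \backslash \{p\}).$$

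\begin{convention}
When $\mathscr{L}H$ is finitely generated, we fix a finite generating set and use its image to generate $H$. The two word metrics are left-invariant, and the projection $\mathscr{L}H \to H$ is $1$-Lipschitz. Every element of $\mathscr{L}H$ is uniquely a product $ch$ of a \emph{colouring} $c \in L(H)$ and an \emph{arrow} $h \in H$. Balls are closed, and $B(1,r)$ always denotes a ball in $H$.
\end{convention}

\noindent
A map $\rho : Z \to \mathscr{L}H$ is a \emph{coarse embedding} if there are non-decreasing functions $\sigma_-,\sigma_+$, its \emph{parameters}, with $\sigma_-(t) \to \infty$ as $t \to \infty$ and
$$\sigma_-(d(z,z')) \leq d(\rho(z),\rho(z')) \leq \sigma_+(d(z,z')) \text{ for all } z,z' \in Z.$$
We write $\rho(z)=c_zh_z$, where $c_z \in L(H)$ and $h_z \in H$.

\section{The Thick Bigon Property}\label{section:TBP}

\noindent
The next two definitions come from \cite[Section~3]{GT24}. Paths are continuous maps defined on compact intervals.

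\begin{definition}
In a metric space, a \emph{$C$-move} on a path replaces a subpath $\zeta$ with a path $\xi$ having the same endpoints, subject to $\diam(\zeta \cup \xi) \leq C$. Paths related by finitely many $C$-moves are \emph{$C$-coarsely homotopic}.
\end{definition}

\begin{definition}\label{def:TBP}
A metric space $Z$ has the \emph{thick bigon property} if there is a constant $C$ such that, to every $D \geq 0$, one can associate an $\ell \geq 0$ as follows. All $x,y \in Z$ are joined by a path $\gamma$ such that, whenever $q \in \gamma$ is at distance $\geq \ell$ from both $x$ and $y$, some path $C$-coarsely homotopic to $\gamma$ is disjoint from $B(q,D)$.
\end{definition}

\noindent
The property persists when $C$ increases, so we always take $C \geq 1$.

\section{The Embedding Theorem}\label{section:Embedding}

\noindent
We prove Theorem~\ref{thm:Intro} in the following form.

\begin{thm}\label{thm:Main}
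Let $\mathscr{L}H$, $Z$, and $\rho$ be as in Theorem~\ref{thm:Intro}. There exists $R \geq 0$, depending only on $\mathscr{L}H$, $Z$, and the parameters of $\rho$, such that
$$\supp \left( c_x^{-1}c_y \right) \subset \{h_x,h_y\}^{+R} \text{ for all } x,y \in Z.$$
\end{thm}

\noindent
Theorem~\ref{thm:Intro} is obtained by fixing $x$, setting $c_0:=c_x$ and $h_0:=h_x$, and letting $y$ vary.

\subsection{Crossing numbers}\label{section:Crossing}

\begin{lemma}\label{lem:Crossing}
Let $Z$ be a metric space, $C>0$ a constant, $f : Z \to \{0,1\}$ a map, and $\mathcal{W}$ a collection of pairwise disjoint subsets of $Z$, called blocks. Assume that every subset of diameter $\leq C$ on which $f$ is not constant lies in a block. If $\gamma$ is a path from $x$ to $y$ and $f(x) \neq f(y)$, then some block meets every path $C$-coarsely homotopic to $\gamma$.
\end{lemma}

\begin{proof}
Given a block $W$, set
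$$\omega_W(z,z'):= \left\{ \begin{array}{cl} f(z')-f(z) & \text{if } z \in W, \\ 0 & \text{otherwise.} \end{array} \right.$$
Whenever $\{z,z',z''\}$ has diameter $\leq C$, we have
\begin{equation}\label{eq:Cocycle}
\omega_W(z,z'')= \omega_W(z,z')+ \omega_W(z',z'').
\end{equation}
Indeed, if $f$ is constant on the three points, all the terms vanish. Otherwise, the three points lie in one block. If this block is $W$, the right-hand side telescopes; if not, all the terms vanish again.

\medskip \noindent
By uniform continuity, any path $\alpha$ can be cut, at successive points $z_0, \ldots, z_k$ including its endpoints, into pieces of diameter $\leq C$. Its \emph{crossing number} is
$$n_W(\alpha):= \sum_{i=1}^k \omega_W(z_{i-1},z_i).$$
By~\eqref{eq:Cocycle}, inserting a further cut does not change the sum. Since any two subdivisions have a common refinement, $n_W(\alpha)$ is well-defined. It is also unchanged by a $C$-move replacing $\zeta$ with $\xi$: take $\zeta$ as a single piece before the move and $\xi$ as a single piece after it, and the two sums are identical.

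\medskip \noindent
Now subdivide $\gamma$. If $f(z_{i-1}) \neq f(z_i)$, then $z_{i-1}$ belongs to exactly one block, so
$$\sum_{W \in \mathcal{W}} n_W(\gamma) = \sum_{i=1}^k \big( f(z_i)-f(z_{i-1}) \big) = f(y)-f(x) \neq 0.$$
Hence $n_W(\gamma) \neq 0$ for some block $W$. Every path $C$-coarsely homotopic to $\gamma$ has the same non-zero crossing number, and therefore meets $W$.
\end{proof}

\subsection{Proof of the embedding theorem}\label{section:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}.]
We begin by choosing the constants. Let $C$ be given by the thick bigon property, and let $\Omega \subset L(H)$ be the finite set of colourings of the elements of $\mathscr{L}H$ of length $\leq \sigma_+(C)$. The colouring of $\rho(z)^{-1}\rho(z')$ is $h_z^{-1} c_z^{-1}c_{z'} h_z$, so
\begin{equation}\label{eq:Local}
d(z,z') \leq C \quad \Longrightarrow \quad c_{z'} \in c_z \cdot h_z \Omega h_z^{-1}.
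\end{equation}
Fix $r \geq 0$ such that $\Omega \subset L(B(1,r))$. Because $L(H)$ is locally finite, the subgroup
$$F:= \left\langle h \Omega h^{-1}, \ h \in B(1,r) \right\rangle$$
is finite. Fix $D$ such that $\sigma_-(D)$ exceeds the diameter of the finite subset $F \cdot B(1,r)$ of $\mathscr{L}H$. Let $\ell$ be associated to $D$ by Definition~\ref{def:TBP}, and set $R:=r+ \sigma_+(\ell)$. These choices depend only on $\mathscr{L}H$, $Z$, and $\sigma_\pm$.

\medskip \noindent
Let $x,y \in Z$ and $p \in \supp(c_x^{-1}c_y)$. Define
$$f(z):= \left\{ \begin{array}{cl} 0 & \text{if } c_z \in c_x L(H \backslash \{p\}), \\ 1 & \text{otherwise,} \end{array} \right.$$
so that $f(x)=0$ and $f(y)=1$. Set $F_p:=pFp^{-1}$, and take as blocks the pairwise disjoint sets
$$\{ z \in Z \mid c_z \in aF_p, \ h_z \in B(p,r) \}, \qquad aF_p \in L(H)/F_p.$$
The image of such a block under $\rho$ lies in $aF_p \cdot B(p,r) = ap \cdot F \cdot B(1,r)$. By the choice of $D$, every block has diameter $\leq D$.

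\begin{claim}\label{claim:Block}
If $Y \subset Z$ has diameter $\leq C$ and $f$ is not constant on $Y$, then $Y$ lies in a block.
\end{claim}

\noindent
Let $z \in Y$. If $h_z \notin B(p,r)$, then
$$h_z \Omega h_z^{-1} \subset L(B(h_z,r)) \subset L(H \backslash \{p\}),$$
and~\eqref{eq:Local} shows that $f$ is constant on $Y$, which is excluded. So $h_z \in B(p,r)$ for every $z \in Y$. Then $p^{-1}h_z \in B(1,r)$, hence $h_z \Omega h_z^{-1} \subset F_p$, and~\eqref{eq:Local} shows that the colourings of the points of $Y$ all lie in one coset of $F_p$. This proves Claim~\ref{claim:Block}.

\medskip \noindent
Let $\gamma$ be the path from $x$ to $y$ provided by Definition~\ref{def:TBP}. By Lemma~\ref{lem:Crossing}, some block $W$ meets every path $C$-coarsely homotopic to $\gamma$. In particular, there is a point $q \in \gamma \cap W$. Since $W \subset B(q,D)$, no path $C$-coarsely homotopic to $\gamma$ avoids $B(q,D)$, so $q$ is at distance $<\ell$ from $x$ or from $y$. As $h_q \in B(p,r)$, we conclude that
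$$d(p, \{h_x,h_y\}) \leq d(p,h_q)+ d(h_q,\{h_x,h_y\}) \leq r + \sigma_+(\ell)=R. \qedhere$$
\end{proof}

\subsection{The embedding theorem for full halos}\label{section:Full}

\noindent
Following \cite[Definition~4.13]{GT24}, the halo $\mathscr{L}$ is \emph{full} if, for some $K \geq 1$, the inclusion
$$L(S_1 \cup S_2) L(U) \cap L(S_1 \cup S_3) \subset L(S_1)L(S_3)$$
holds whenever $S_1,S_2,S_3 \subset H$ are pairwise at distance $\geq K$ and $U \subset H$ is at distance $\geq K$ from $S_1$. For such halos, the point $h_0$ can be removed from the conclusion \cite[Theorem~4.17]{GT24}. This follows quickly by applying Theorem~\ref{thm:Main} to three points.

\begin{thm}\label{thm:Full}
In the setting of Theorem~\ref{thm:Intro}, suppose that $\mathscr{L}$ is full. There exist $c_0 \in L(H)$ and $R' \geq 0$ such that $c_z \in c_0 L(B(h_z,R'))$ for every $z \in Z$. Here $R'$ depends only on $\mathscr{L}H$, $Z$, and the parameters of $\rho$.
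\end{thm}

\noindent
In other words, $\rho(Z) \subset c_0H \cdot L(B(1,R'))$. If $L(S)$ is finite for every finite $S$, which is how local finiteness is used in \cite[Section~4]{GT24}, this set lies in a uniform neighbourhood of the leaf $c_0H$.

\begin{proof}[Proof of Theorem~\ref{thm:Full}.]
Let $R$ be given by Theorem~\ref{thm:Main}, and set $T:=2R+K$. First, assume that there are $z_1,z_2,z_3 \in Z$ whose arrows are pairwise at distance $\geq T$. Write $c_i:=c_{z_i}$ and $S_i:=B(h_{z_i},R)$. By Theorem~\ref{thm:Main},
$$c_1^{-1}c_3 = (c_1^{-1}c_2)(c_2^{-1}c_3) \in L(S_1 \cup S_2)L(S_2 \cup S_3) \cap L(S_1 \cup S_3).$$
Fullness, applied with $U=S_2 \cup S_3$, yields $a_1 \in L(S_1)$ and $a_3 \in L(S_3)$ such that $c_1a_1=c_3a_3$. Call this element $c_0$. For every $z \in Z$ and $i \in \{1,3\}$, we have
$$c_0^{-1}c_z = a_i^{-1} \cdot c_i^{-1}c_z \in L(S_i \cup B(h_z,R)).$$
Since $S_1$ and $S_3$ are disjoint, intersecting these two subgroups gives $c_0^{-1}c_z \in L(B(h_z,R))$.

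\medskip \noindent
Next, assume that there is no such triple. Then two balls of radius $T$ cover $\{h_z \mid z \in Z\}$. Because $Z$ is geodesic, any two points of this set are joined within it by steps of length $\leq \sigma_+(1)$, so its diameter is at most $4T+\sigma_+(1)$. Take $c_0:=c_x$ for any $x \in Z$, and apply Theorem~\ref{thm:Main}. In both cases, $R':=R+4T+\sigma_+(1)$ works.
\end{proof}

\section{Concluding remarks}\label{section:Conclusion}

\paragraph{Groups of type $FP_2$.} Crossing numbers only see the homology of paths. As a consequence, the conclusion of Theorem~\ref{thm:Main} also holds for all vertices $x,y$ of a locally finite Cayley graph $Z$ of a one-ended group of type $FP_2$. For such a group, the relation module $H_1(Z;\mathbb{Z})$ is finitely generated as a module, so there is $C \geq 1$ such that the loops of length $\leq C$ generate it as an abelian group. Define $r$, $D$, $f$, and the blocks as in Section~\ref{section:Proof}, using this $C$.

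\medskip \noindent
By~\eqref{eq:Cocycle}, each $\omega_W$ is antisymmetric on edges and sums to zero along every loop of length $\leq C$, hence along every loop. So $n_W$ takes the same value on all the edge-paths from $x$ to $y$, and a block $W$ for which this value is non-zero meets all of them. Given $q \in W$, the vertices $x$ and $y$ thus cannot both lie in the unique unbounded component of $Z \backslash B(q,D)$. One of them is therefore at distance $\leq \ell$ from $q$, for some $\ell$ depending only on $Z$ and $D$. The proof then ends as before.

\end{document}
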